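\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathbf K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}

\title{The attainable error distributions for random grid approximations of multidimensional stochastic integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines all limit distributions of the normalized error process in Riemann sum approximations of $d$-dimensional Brownian stochastic integrals, jointly with the normalized number of grid points. The grids consist of arbitrary stopping times, with no moment, symmetry or regularity conditions. The answer is an explicit inequality between the intensity $\theta$ of the grid and the bias and covariance $\Gamma$ of the error. Without bias it reads $(\tr\Gamma+4/\theta)\tr\Gamma^{-1}\le(d+4)^2$. Equality is attained by exit times from quadrics, which may be hyperboloids. The classification carries over to integrals based on solutions of multidimensional SDEs. As an example we find when, and at what cost, the hedging errors of several options can all be made Brownian motions.
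\end{abstract}

\section{Introduction}

A stochastic integral can be computed, or traded, only on a finite grid of times. If the grid may react to the path, then whoever chooses the grid has some control over the distribution of the error, and it is natural to ask how much. The basic case is the following. Let $B$ be a $d$-dimensional Brownian motion, let $0=\tau_0^n<\tau_1^n<\cdots$ be stopping times, and let $\eta_n(t)$ be the last of them in $[0,t]$. The error for smooth integrands is governed by the matrix
\[
Z^n_{ij}(t)=\sqrt n\int_0^t(B_i-B_i\circ\eta_n)\,dB_j .
\]
Lindberg and Rootz\'en (2013), extending Rootz\'en (1980), gave sufficient conditions for stable convergence of such arrays (their Theorem 2.2). They also found the limit for the grids $\tau^n_{k+1}=\tau^n_k+1/(n\theta(\tau^n_k))$ (their Theorem 3.3). These grids have intensity $\theta$, that is, about $n\theta(t)$ points per unit time, and the limit is
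\begin{equation}\label{eq:gauss}
Z(t)=\int_0^t b\,dB'+\int_0^t\Gamma^{1/2}\,dW
\end{equation}
with $b=0$ and $\Gamma=I/(2\theta)$. Here $W$ is a $d\times d$-dimensional Brownian motion independent of $B$, and a prime denotes transposition.

The present paper treats all grids, and its conditions are both necessary and sufficient. A limit \eqref{eq:gauss} can be reached with intensity $\theta$ if and only if, almost everywhere, $\Gamma$ is positive definite and $\theta\,\Psi(b,\Gamma)\ge4$, where
\begin{equation}\label{eq:psi}
\Psi(b,\Gamma)=\frac{(d+4-b'\Gamma^{-1}b)^2}{\tr\Gamma^{-1}}-\tr\Gamma-2|b|^2-2\int_0^\infty(b'e^{-s\Gamma}b)^2\,ds .
\end{equation}
For $b=0$ the condition is
\[
(\tr\Gamma+4/\theta)\,\tr\Gamma^{-1}\le(d+4)^2 .
\]
There are further limits. The coefficients may depend on the past of the error, so that the limit is not conditionally Gaussian, and variance may accumulate on a null set of times. Theorem~\ref{thm:main} includes these and lists every possible limit.

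The reason for the inequality is simple. Let $q$ be a quadratic polynomial, and add up $q^2$ over the normalized increments of $B$. The sum is nonnegative, and by It\^o's formula its limit depends only on $\theta$, $b$ and $\Gamma$. The main point is that no other constraint exists. For the least $\theta$ which these inequalities permit, one of the limits vanishes. The grid which waits until the increment hits the corresponding quadric $\{q=0\}$ then turns out to produce exactly $b$ and $\Gamma$.

The closest earlier work is Fukasawa (2011). For $d=1$, under conditions on the conditional moments of the increments, he obtained limits of the form \eqref{eq:gauss}. He deduced $\Gamma\ge1/(6\theta)+b^2/2$ from Pearson's inequality between skewness and kurtosis, and attained equality with two barriers; see also Cai et al.\ (2016). This is our inequality for $d=1$, and the use of squares of quadratics extends his argument. In higher dimensions, Gobet and Landon (2014) and Gobet and Stazhynski (2018) minimized the product of the number of points and the quadratic variation of one error over a large class of grids, and found that ellipsoids are optimal. Cai, Rosenbaum and Tankov (2017) derive such lower bounds from linear programs for occupation measures. Fukasawa and Ob\l\'oj (2020) treat symmetric grids, for which $b=0$ and $\Gamma$ is a multiple of $I$, and show that spheres are best among them. Gobet, Landon and Stazhynski (2018) prove a central limit theorem for a class of grids built from hitting times of random domains. These multidimensional results give the limit for a given grid, or the optimum for a given criterion. As far as we know, the set of attainable limits has not been found before for any $d\ge2$, even within the class \eqref{eq:gauss} with constant coefficients.

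Section~\ref{sec:general} contains the classification and the quadric grids. Section~\ref{sec:approx} extends the classification to integrals based on It\^o processes. Section~\ref{sec:design} specializes it to the design of a single error, and Section~\ref{sec:hedge} applies it to the simultaneous hedging of several options.

\section{General results}\label{sec:general}

There are two theorems in this section. The first describes all limits, and the second gives explicit grids of least cost.

We work on Wiener space $(\Omega,\F,(\F_t),\P)$, with the augmented filtration of $B$, and fix $T>0$. A \emph{grid} is a sequence of stopping times $0=\tau_0<\tau_1<\cdots<\tau_N=T$, where $N$ is random and a.s.\ finite; we put $\tau_k=T$ for $k>N$. We consider one grid for each $n$, write $N_n$ for its $N$ and $|\tau^n|$ for its mesh, and usually drop $n$ from $\tau^n_k$. Put
\[
H^n=\sqrt n(B-B\circ\eta_n),\qquad Z^n=\int_0^\cdot H^n\,dB',\qquad \nu^n=\frac1n\sum_{k<N_n}\delta_{\tau_k},
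\]
\[
m^n(t)=\int_0^tH^n\,ds,\qquad A^n(t)=\int_0^tH^n(H^n)'\,ds .
\]
Thus $\langle Z^n_{ij},B_l\rangle=\delta_{jl}m^n_i$ and $\langle Z^n_{ij},Z^n_{kl}\rangle=\delta_{jl}A^n_{ik}$. Matrices carry the Frobenius norm, and $\Gamma>0$ means that $\Gamma$ is symmetric and positive definite. Tightness and convergence in distribution, $\Rightarrow$, refer to the uniform topology on $C[0,T]$ for processes and to the weak topology for measures. On Wiener space, convergence jointly with $B$ is the same as stable convergence, $\Rightarrow_s$.

We use Lenglart's inequality, Aldous's tightness criterion and the following known facts. For (M1) and (M2) see Jacod and Shiryaev (2003), Theorem VI.4.13, Section VI.6 and Proposition IX.1.17.

\begin{itemize}
\item[(M1)] Continuous local martingales $M^n$ with $M^n(0)=0$ are tight if and only if their brackets are tight.
\item[(M2)] Let also $\xi^n$ be continuous and adapted, and suppose $(M^n,\xi^n)\Rightarrow(M,\xi)$. Then $M$ is a local martingale for the filtration generated by $(M,\xi)$. Moreover, the brackets of $M^n$ and the integrals $\int\xi^n\,dM^n$ converge, jointly with $(M^n,\xi^n)$, to those of the limit.
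\item[(M3)] Let $b$ and $\Gamma\ge0$ be $(\F_t)$-progressive with $\int_0^T(|b|^2+\tr\Gamma)\,dt<\infty$. Then $Z^n$ converges stably to \eqref{eq:gauss} if and only if $m^n\to_p\int b\,dt$ and $A^n\to_p\int(\Gamma+bb')\,dt$ uniformly on $[0,T]$.
\end{itemize}

The ``if'' part of (M3) is the theorem of Jacod (1997); for $b=0$ compare Corollary 2.3 of Lindberg and Rootz\'en (2013). The ``only if'' part follows from (M2), since stable convergence to an $\F$-measurable limit is convergence in probability.

\begin{definition}\label{def:adm}
On some filtered probability space, let $B$ be a $d$-dimensional Brownian motion, $Z$ a continuous $d\times d$-dimensional local martingale with $Z(0)=0$, and $\nu$ a finite random measure on $[0,T]$ with $\nu[0,t]$ adapted. Suppose that
\begin{equation}\label{eq:brackets}
\langle Z_{ij},B_l\rangle=\delta_{jl}\int_0^\cdot b_i\,dt,\qquad \langle Z_{ij},Z_{kl}\rangle=\delta_{jl}A_{ik}
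\end{equation}
for some processes $b$ and $A$. Write the Lebesgue decompositions as
\[
dA=(\Gamma+bb')\,dt+R\,d\mu,\qquad d\nu=\theta\,dt+d\nu^{s},
\]
where $\tr R=1$. The triple $(B,Z,\nu)$ is \emph{admissible} if, almost surely,
\begin{align}
&\Gamma>0\quad\text{and}\quad\theta\,\Psi(b,\Gamma)\ge4&&\text{Lebesgue-a.e.,}\label{eq:ac}\\
&R>0\quad\text{and}\quad\tr R\,\tr R^{-1}\le(d+4)^2&&\text{$\mu$-a.e.}\label{eq:sing}
\end{align}
\end{definition}

If $\mu=0$, then $W=\int\Gamma^{-1/2}(dZ-b\,dB')$ makes $(B,W)$ a Brownian motion, by L\'evy's theorem, and $Z$ has the form \eqref{eq:gauss}. However, $b$, $\Gamma$ and $\theta$ need not be functions of $B$.

\begin{theorem}\label{thm:main}
\textup{(i)} For any sequence of grids, every limit in distribution of a subsequence of $(B,Z^n,\nu^n)$ is the law of an admissible triple.

\textup{(ii)} For every admissible triple $(B,Z,\nu)$ there is a sequence of grids such that $(B,Z^n,\nu^n)\Rightarrow(B,Z,\nu)$.
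\end{theorem}

In particular, the entries of the error can never have very different sizes, however large the intensity is.

\begin{corollary}\label{cor:ratio}
Every limit satisfies $d\langle Z_{ij}\rangle\le(17+12\sqrt2)\,d\langle Z_{kl}\rangle$ for all $i,j,k,l$. The constant is best possible for each $d\ge2$.
\end{corollary}

The constant equals $\cot^4(\pi/8)$. It is familiar from the sharp $L^4$ inequalities of Pichorides (1972) for conjugate functions and of Ba\~nuelos and Wang (1995) for orthogonal martingales.

We next define the quadrics. For $b\in\R^d$ and $\Gamma>0$ put
\begin{equation}\label{eq:S}
\lambda=\frac{d+4-b'\Gamma^{-1}b}{\tr\Gamma^{-1}},\qquad S=\lambda\Gamma^{-1}+2\int_0^\infty e^{-s\Gamma}bb'e^{-s\Gamma}\,ds .
\end{equation}
On the open set $\mathcal O=\{(b,\Gamma):\Gamma>0,\ \Psi(b,\Gamma)>0\}$ define
\[
\theta^*=\frac4{\Psi(b,\Gamma)},\qquad q_{b,\Gamma}(x)=\tfrac14\{x'(S-I)x-2b'(S+I)x-\Psi(b,\Gamma)\}.
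\]
Note that $q_{b,\Gamma}(0)=-1/\theta^*<0$, and that $S-I$ may be indefinite.

\begin{theorem}\label{thm:quadric}
Let $(b,\Gamma)$ be a continuous adapted process with values in $\mathcal O$. Write $q_t=q_{b(t),\Gamma(t)}$, and let $Z$ be given by \eqref{eq:gauss}.

\textup{(i)} For the grids
\begin{equation}\label{eq:rule}
\tau_{k+1}=T\wedge\inf\{t>\tau_k:\ q_{\tau_k}(\sqrt n(B(t)-B(\tau_k)))=0\}
\end{equation}
we have $Z^n\Rightarrow_sZ$ and $\nu^n\to_p\theta^*(t)\,dt$.

\textup{(ii)} For any grids such that $Z^n\Rightarrow_sZ$,
\[
\frac{N_n}n=\int_0^T\theta^*\,dt+\frac1n\sum_{k<N_n}\bigl\{\theta^*(\tau_k)\,q_{\tau_k}\bigl(\sqrt n(B(\tau_{k+1})-B(\tau_k))\bigr)\bigr\}^2+o_p(1).
\]
\end{theorem}

So a grid reaches $Z$ at least cost precisely when its increments lie on the quadrics, in the mean square sense of part (ii).

The proofs rest on three lemmas. Let $\D=\frac12\sum_i\partial_i^2$. Let $\mathcal P_2$ be the space of polynomials $q(x)=x'Xx+v'x+c$, with $X$ symmetric. Then
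\begin{equation}\label{eq:Dq2}
\D(q^2)=2(\tr X)\,q+|2Xx+v|^2 .
\end{equation}
For $\kappa=(h,\theta,m,A)$, with $h,\theta\in\R$, $m\in\R^d$ and $A$ symmetric, define a linear and a bilinear form on $\mathcal P_2$ by
\[
L_\kappa(q)=\tr(XA)+v'm+ch,\qquad \Lambda_\kappa(p,q)=\theta\,p(0)q(0)+L_\kappa(\D(pq)).
\]
Let $\C$ be the closed convex cone of those $\kappa$ for which $\Lambda_\kappa$ is positive semidefinite.

\begin{lemma}\label{lem:cone}
\textup{(i)} The point $\kappa=(1,\theta,b,\Gamma+bb')$ is in $\C$ if and only if $(b,\Gamma)\in\mathcal O$ and $\theta\ge\theta^*$. If $\theta=\theta^*$, then $\Lambda_\kappa(p,q_{b,\Gamma})=0$ for all $p\in\mathcal P_2$.

\textup{(ii)} The point $(0,\theta,0,R)$ is in $\C$ if and only if $\theta\ge0$ and either $R=0$, or $R>0$ and $\tr R\,\tr R^{-1}\le(d+4)^2$.
\end{lemma}

\begin{proof}
By homogeneity and continuity it is enough to test polynomials with $\tr X=1$. Put $\Sigma=I+4X$, so that $\tr\Sigma=d+4$. In case (i), \eqref{eq:Dq2} gives
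\begin{equation}\label{eq:square}
\Lambda_\kappa(q,q)=\theta c^2+2c+|v+(I+2X)b|^2+\tfrac14\varphi(\Sigma),
\end{equation}
where
\[
\varphi(\Sigma)=\tr(\Sigma^2\Gamma)-2b'\Sigma b-\tr\Gamma-2|b|^2 .
\]
Minimizing over $c$ and $v$, we see that $\kappa\in\C$ if and only if $\theta>0$ and $\varphi(\Sigma)\ge4/\theta$ whenever $\tr\Sigma=d+4$. For $X=uu'$ with $|u|=1$ we have $\varphi/4=6u'\Gamma u-|b|^2-2(u'b)^2$. Hence $\Gamma>0$ is necessary.

Suppose then that $\Gamma>0$, so that $\varphi$ is strictly convex. The matrix $S$ in \eqref{eq:S} has trace $d+4$ and solves
\begin{equation}\label{eq:lyap}
S\Gamma+\Gamma S=2(bb'+\lambda I).
\end{equation}
This is the Lagrange condition, so $S$ is the unique minimizer. Multiplying \eqref{eq:lyap} by $S^j$ and taking traces gives
\begin{equation}\label{eq:traces}
\tr(S^{j+1}\Gamma)=b'S^jb+\lambda\tr S^j
\end{equation}
for $j=0,1$, and for $j=-1$ if $S$ is invertible. From the case $j=1$ and \eqref{eq:S},
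\begin{equation}\label{eq:min}
\varphi(S)=(d+4)\lambda-b'Sb-\tr\Gamma-2|b|^2=\Psi(b,\Gamma).
\end{equation}
This proves the first assertion. If $\theta=\theta^*$, then \eqref{eq:square} vanishes at $q_{b,\Gamma}$. Since $\Lambda_\kappa$ is semidefinite, $q_{b,\Gamma}$ lies in its kernel.

In case (ii), $\Lambda_\kappa(q,q)=\theta c^2+\frac14\{\tr(\Sigma^2R)-\tr R\}$, and both terms must always be nonnegative. The choice $X=uu'$ forces $R\ge0$. If $Ru=0$ for a unit vector $u$, then $\Sigma=(d+4)uu'$ forces $R=0$. If $R>0$, the minimum of the expression in braces is $\Psi(0,R)$.
\end{proof}

Given \eqref{eq:brackets}, let $\K$ be the vector measure $(dt,d\nu,b\,dt,dA)$. It takes its values in $\C$ if and only if the signed measure $\Lambda_{\K}(q,q)$ is nonnegative for each $q$ in a countable dense set. This holds if and only if it holds separately for the absolutely continuous and the singular parts. By Lemma~\ref{lem:cone}, therefore,
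\begin{equation}\label{eq:equiv}
\text{\eqref{eq:ac} and \eqref{eq:sing} hold}\quad\Longleftrightarrow\quad\text{$\K$ takes its values in $\C$.}
\end{equation}

The next lemma is the key to sufficiency. The map $p\mapsto\D(pq)$ in its proof is Fischer's operator, the classical tool for the Dirichlet problem on quadrics; see Axler, Gorkin and Voss (2004). Our domains may be unbounded, so integrability has to be proved. For moments of exit times from cones see Burkholder (1977). For regions in the plane bounded by hyperbolas see Kramer-Bang, Panzo and \v Sebek (2026) and Kratz and Langford (2026).

\begin{lemma}\label{lem:exit}
Let $(b,\Gamma)\in\mathcal O$ and $\sigma=\inf\{t:q_{b,\Gamma}(B(t))=0\}$. Then
\begin{equation}\label{eq:moments}
\theta^*\E\sigma=1,\qquad\theta^*\E\int_0^\sigma B\,dt=b,\qquad\theta^*\E\int_0^\sigma BB'\,dt=\Gamma+bb'.
\end{equation}
The variables $\int_0^\sigma(1+|B|^2)\,dt$ are uniformly integrable when $(b,\Gamma)$ ranges over a compact subset of $\mathcal O$.
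\end{lemma}

\begin{proof}
Write $q=q_{b,\Gamma}$ and $\kappa=(1,\theta^*,b,\Gamma+bb')$.

\emph{Step} 1: We show that $S>0$ and $\tr S^{-1}<d+4$. By \eqref{eq:traces} with $j=0$ and \eqref{eq:min},
\[
4L_\kappa(q)=\tr((S-I)\Gamma)-b'Sb-3|b|^2-\Psi(b,\Gamma)=-4\lambda .
\]
Hence $0=\Lambda_\kappa(q,q)=1/\theta^*-2\lambda+L_\kappa(|\nabla q|^2)$. The last term is nonnegative because $\Gamma>0$. So $\lambda>0$, and $S>0$ by \eqref{eq:S}. Now \eqref{eq:traces} with $j=-1$ turns \eqref{eq:min} into
\begin{equation}\label{eq:psi2}
\Psi(b,\Gamma)=\lambda(d+4-\tr S^{-1})-b'(S+2I+S^{-1})b .
\end{equation}
As $\Psi>0$, the number $\alpha=\tr S^{-1}/(d+4)$ is less than $1$.

\emph{Step} 2: The map $p\mapsto\D(pq)$ is a bijection of $\mathcal P_2$. It does not raise degrees, so it suffices to show that it acts injectively on leading terms. It fixes constants. It sends $u'x$ to a polynomial with linear part $\frac12u'(I+S)x$. It sends $x'Px$ to a polynomial whose quadratic part has the matrix
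\begin{equation}\label{eq:lead}
\tfrac12(SP+PS)+\tfrac14(\tr P)(S-I).
\end{equation}
Since $S>0$, the map $P\mapsto SP+PS$ is injective. So if \eqref{eq:lead} vanishes, then $P=\frac14(\tr P)(S^{-1}-I)$. Taking traces gives $(1-\alpha)\tr P=0$, and hence $P=0$.

\emph{Step} 3: We prove integrability. On $\{q\le0\}$ we have $x'Sx\le|x|^2+C(1+|x|)$. Since $S+S^{-1}\ge2I$, it follows that $x'S^{-1}x\ge|x|^2-C(1+|x|)$ on this set. Thus, for $C_0$ large,
\[
p(x)=x'(S^{-1}-\alpha I)x+C_0
\]
is nonnegative on $\{q\le0\}$. For $P=S^{-1}-\alpha I$ we have $\tr P=4\alpha$, and \eqref{eq:lead} equals $(1-\alpha)I$. Therefore $\D(pq)\ge\frac12(1-\alpha)|x|^2-C_1$. As $pq\le0$ at $B(\sigma\wedge t)$, It\^o's formula gives
\[
\tfrac12(1-\alpha)\,\E\int_0^{\sigma\wedge t}|B|^2\,ds\le C_1\E(\sigma\wedge t)+C_0/\theta^* .
\]
On the other hand,
\[
(2d+4)\,\E\int_0^{\sigma\wedge t}|B|^2\,ds=\E|B(\sigma\wedge t)|^4\ge d^2\{\E(\sigma\wedge t)\}^2 .
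\]
So all these expectations are bounded in $t$. Hence $\E\int_0^\sigma(1+|B|^2)\,dt<\infty$ and, by Doob's inequality, $\E\sup_{t\le\sigma}|B(t)|^4<\infty$.

\emph{Step} 4: By Step 3 and dominated convergence, Dynkin's formula holds at $\sigma$ for polynomials of degree four. Since $q(B(\sigma))=0$, we get for every $p\in\mathcal P_2$
\[
\theta^*\E\int_0^\sigma\D(pq)(B)\,dt=-\theta^*p(0)q(0)=L_\kappa(\D(pq)),
\]
where the last equality is Lemma~\ref{lem:cone}(i). By Step 2, $\D(pq)$ runs through all of $\mathcal P_2$. This proves \eqref{eq:moments}.

Finally, $\sigma$ is pathwise lower semicontinuous in $(b,\Gamma)$, and hence so is $\int_0^\sigma(1+|B|^2)\,dt$. The mean of this variable is continuous by \eqref{eq:moments}. Scheff\'e's argument then shows that it is continuous as a map from $\mathcal O$ to $L^1$, and compact subsets of $L^1$ are uniformly integrable.
\end{proof}

The last lemma replaces moment conditions on the grid. It involves
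\[
V^n(t)=n\sum_k(\tau_{k+1}\wedge t-\tau_k\wedge t)^2,
\]
the quadratic variation of time of Mykland and Zhang (2006).

\begin{lemma}\label{lem:tight}
Let $D^n$ be adapted $d\times d$ matrices, constant on each $[\tau_k,\tau_{k+1})$, with $|D^n|=1$. Put $\Phi^n=\int_0^\cdot|(D^n)'H^n|^2\,ds$. If one of the sequences $\Phi^n$, $V^n$, $A^n$, $Z^n$ is tight, then all are, and
\begin{equation}\label{eq:small}
\sqrt n\,|\tau^n|\to_p0,\qquad n^{-1}\sup_{t\le T}|H^n(t)|^4\to_p0 .
\end{equation}
\end{lemma}

\begin{proof}
For $D^n=I/\sqrt d$ we have $\Phi^n=\tr A^n/d$. In view of (M1), the equivalence therefore follows once it is proved for $\Phi^n$ and $V^n$.

Let $D$ be a fixed matrix with $|D|=1$. By \eqref{eq:Dq2}, $\D|D'x|^4$ lies between $2|D'x|^2$ and $6|D'x|^2$. The Burkholder--Davis--Gundy and Doob inequalities then give, for bounded stopping times $\sigma$,
\begin{equation}\label{eq:bdg}
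c\,\E\sigma^2\le\E\int_0^\sigma|D'B|^2\,ds\le C\,\E\sigma^2,\qquad \E\Bigl(\int_0^\sigma|B|^2\,ds\Bigr)^2\le C\,\E\sigma^4,
\end{equation}
with $c,C>0$ depending only on $d$. Apply this conditionally on $\F_{\tau_k}$ and sum over $k$. For any stopping time $\rho$ with values in the grid, we find that $\Phi^n-\Phi^n(\cdot\wedge\rho)$ and $V^n-V^n(\cdot\wedge\rho)$ dominate each other in Lenglart's sense, up to constants. Likewise $\sum_k\{\Phi^n(\tau_{k+1}\wedge t)-\Phi^n(\tau_k\wedge t)\}^2$ is dominated by
\begin{equation}\label{eq:fourth}
Cn^2\sum_k(\tau_{k+1}\wedge t-\tau_k\wedge t)^4\le Cn|\tau^n|^2V^n(T).
\end{equation}

Let $w_n$ denote the modulus of continuity at lag $n^{-1/2}$. If $V^n$ is tight, then $(1\wedge\sqrt n|\tau^n|)^2\le w_n(V^n)\to_p0$. If $\Phi^n$ is tight, then so is $M^n=\int(H^n)'D^n(D^n)'\,dB$, because $d\langle M^n\rangle\le d\Phi^n$. For $\tau_k\le t<\tau_{k+1}$, It\^o's formula gives
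\begin{equation}\label{eq:path}
n^{-1/2}|(D^n)'H^n(t)|^2=\sqrt n(t-\tau_k)+2\{M^n(t)-M^n(\tau_k)\}.
\end{equation}
Integrate this from the start of the longest grid interval, over a time $|\tau^n|\wedge n^{-1/2}$. The result is
\[
\tfrac12(1\wedge\sqrt n|\tau^n|)^2\le w_n(\Phi^n)+2w_n(M^n)\to_p0 .
\]

Thus $\sqrt n|\tau^n|\to_p0$ in either case. By domination with $\rho=0$, both $\Phi^n(T)$ and $V^n(T)$ are $O_p(1)$. By \eqref{eq:fourth}, the largest increment of either process over one grid interval tends to zero in probability.

Now let $\sigma_n\le T$ be stopping times, let $\varepsilon_n\to0$, and let $\rho_n$ be the first grid point in $[\sigma_n,T]$. The increments of both processes over $[\sigma_n,\rho_n]$ are $o_p(1)$. The increment over $[\rho_n,(\rho_n+\varepsilon_n)\wedge T]$ is $o_p(1)$ for the tight process, and hence by domination for the other. Aldous's criterion shows that both are tight. The second part of \eqref{eq:small} follows from \eqref{eq:path} with $D^n=I/\sqrt d$.
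\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:quadric}]
Step 1 proves the two statements about arbitrary grids, Step 2 treats the quadric grids, and Steps 3 and 4 prove Theorem~\ref{thm:main}(ii).

\emph{Step} 1: Suppose that $Z^n$ is tight. Let $p_t$ be a continuous adapted process with values in $\mathcal P_2$. It\^o's formula on each grid interval gives
\begin{align*}
&\frac1n\sum_{k:\,\tau_k<t}p_{\tau_k}\bigl(\sqrt n(B(\tau_{k+1}\wedge t)-B(\tau_k))\bigr)^2\\
&\qquad=\int_{[0,t)}p_s(0)^2\,\nu^n(ds)+\int_0^t\D(p^2_{\eta_n(s)})(H^n)\,ds+\frac1{\sqrt n}\int_0^t\nabla(p^2_{\eta_n(s)})(H^n)'\,dB .
\end{align*}
The bracket of the last term is $O_p(1)\,n^{-1}(1+\sup|H^n|^4)(T+\tr A^n(T))$, which is $o_p(1)$ by \eqref{eq:small}. Also by \eqref{eq:small}, we may drop an unfinished interval on the left and replace $\eta_n(s)$ by $s$ in the $ds$-integral. Hence, uniformly in $t$,
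\begin{equation}\label{eq:identity}
\begin{split}
&\int_{[0,t)}p_s(0)^2\,\nu^n(ds)+\int_0^t\D(p_s^2)(H^n(s))\,ds\\
&\qquad=\frac1n\sum_{k<N_n:\ \tau_{k+1}\le t}p_{\tau_k}\bigl(\sqrt n(B(\tau_{k+1})-B(\tau_k))\bigr)^2+o_p(1).
\end{split}
\end{equation}

For Theorem~\ref{thm:quadric}(ii), take $p_s=\theta^*(s)q_s$ and $t=T$. The first term is $N_n/n$. The second is a sum of integrals of continuous processes with respect to $ds$, $dm^n$ and $dA^n$, whose total variations are $O_p(1)$. By (M3) it tends in probability to $\int_0^TL_{\kappa(s)}(\D(p_s^2))\,ds$, where $\kappa=(1,\theta^*,b,\Gamma+bb')$. By Lemma~\ref{lem:cone}(i) this equals $-\int_0^T\theta^*\,ds$, as required.

For Theorem~\ref{thm:main}(i), let $(B,Z^n,\nu^n)\Rightarrow(B,Z,\nu)$ along a subsequence. Apply (M2) with $M^n=(B,Z^n)$ and $\xi^n(t)=\int_0^t\nu^n[0,s]\,ds$. Use the right-continuous filtration generated by the limit, with $\nu$ adjoined at time $T$. Then $\nu[0,t]$ is adapted, $B$ is a Brownian motion, and $Z$ is a local martingale. Further, $(m^n,A^n)$ converges jointly to the corresponding brackets $(m,A)$ of the limit. By the Kunita--Watanabe inequality $m$ is absolutely continuous, so \eqref{eq:brackets} holds.

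Take a constant $p$ in \eqref{eq:identity}, and note that the sum on the right is nondecreasing in $t$. It follows that $\Lambda_{\K[s,t)}(p,p)\ge0$ a.s., for all $0<s<t<T$ outside the countable set of fixed atoms of $\nu$. Use countable dense sets of $s$, $t$ and $p$, and observe that $\K\{0\}$ and $\K\{T\}$ lie in $\C$. We conclude that a.s.\ $\K$ takes its values in $\C$. By \eqref{eq:equiv} the triple is admissible.

\emph{Step} 2: We prove Theorem~\ref{thm:quadric}(i). For each path, all the $q_t$ are negative on a common ball around $0$. Hence \eqref{eq:rule} reaches $T$ in finitely many steps. By localization we may assume that $(b,\Gamma)$ stays in a compact subset of $\mathcal O$. Keep it constant after $T$, and run \eqref{eq:rule} without truncation at $T$.

Fix $p\in\mathcal P_2$, and let $\kappa$ be as in Step 1. By the strong Markov property, scaling and Lemma~\ref{lem:exit}, each of
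\[
\chi_k=n\theta^*(\tau_k)(\tau_{k+1}-\tau_k)-1\qquad\text{and}\qquad\chi_k=n\int_{\tau_k}^{\tau_{k+1}}\{p(H^n(s))-L_{\kappa(\tau_k)}(p)\}\,ds
\]
is a martingale difference sequence, uniformly integrable in $k$ and $n$. Truncation and Doob's inequality give $n^{-1}\max_{l\le Cn}|\sum_{k<l}\chi_k|\to_p0$ for each constant $C$. Uniform integrability also gives
\[
\max_{k\le Cn}\int_{\tau_k}^{\tau_{k+1}}(1+|H^n|^2)\,ds\to_p0 .
\]
The first choice of $\chi_k$ shows that $\int_0^{\tau_l}\theta^*\circ\eta_n\,ds=l/n+o_p(1)$ uniformly in $l\le Cn$. Taking $C>T\sup\theta^*$, we get $\P(\tau_{\lfloor Cn\rfloor}>T)\to1$ and $\nu^n\to_p\theta^*dt$ on $[0,T]$. The second choice, with $p=x_i$ and $p=x_ix_j$, then gives the conditions of (M3).

\emph{Step} 3: We reduce Theorem~\ref{thm:main}(ii) to piecewise constant coefficients. The devices, stretching time and delaying the controls, are standard in stochastic control; see Kushner (2001). Call a triple \emph{attainable} if it is the limit of $(B,Z^n,\nu^n)$ for some grids. By a diagonal argument, limits in distribution of attainable triples are attainable. We check admissibility by \eqref{eq:equiv}. Put $\kappa_0=(1,1,0,I/2)$; this is in $\C$, since $\Psi(0,I/2)=4(d+2)/d$. Below, $(\hat B,\hat W)$ denotes a new independent Brownian motion each time it occurs.

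First, it suffices to prove the corresponding result on $[0,\infty)$, with locally uniform convergence of processes and vague convergence of measures. To see this, continue the given triple after $T$ with the increments of $(\hat B,\hat W/\sqrt2,dt)$. For $c>1$ the triple $(c^{-1/2}B(c\,\cdot),c^{-1/2}Z(c\,\cdot),c^{-1}\nu(c\,\cdot))$ is admissible, and its measure has no atom at $T$. If it is attainable on $[0,\infty)$, then its restriction to $[0,T]$ is therefore attainable. These restrictions tend to the given triple as $c\downarrow1$.

Second, we may assume that $A$ is Lipschitz with a nonrandom constant. Let $\rho$ be the inverse of $t\mapsto t+\varepsilon\tr A(t)$. Then $\rho$ is $1$-Lipschitz and $A\circ\rho$ is $1/\varepsilon$-Lipschitz. Put
\[
B^\varepsilon=B\circ\rho+\int\sqrt{1-\dot\rho}\,d\hat B,\qquad Z^\varepsilon=Z\circ\rho+\int\sqrt{(1-\dot\rho)/2}\,d\hat W,
\]
and $\nu^\varepsilon[0,t]=\nu[0,\rho(t)]+t-\rho(t)$. Use the time-changed filtration, joined with that of $(\hat B,\hat W)$. Then $B^\varepsilon$ is a Brownian motion, \eqref{eq:brackets} holds for the new triple, and
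\[
\K^\varepsilon[0,t]=\K[0,\rho(t)]+(t-\rho(t))\kappa_0 .
\]
So the new triple is admissible. It tends to $(B,Z,\nu)$ in probability as $\varepsilon\to0$.

Now $Z$ has the form \eqref{eq:gauss} with bounded $b$ and $\Gamma$. For $h>0$ let $I_j=[jh,(j+1)h)$, and put $\kappa_j=\K(I_{j-1})/h$ for $j\ge1$. For every $j\ge0$, $\kappa_j$ is known at time $jh$ and belongs to $\C$. Write it as $(1,\theta_j,b_j,\Gamma_j+b_jb_j')$. By Lemma~\ref{lem:cone}, $\theta_j^*=4/\Psi(b_j,\Gamma_j)\le\theta_j$. Define, on $I_j$,
\begin{equation}\label{eq:simple}
dZ^h=b_j\,dB'+\Gamma_j^{1/2}\,dW,\qquad\nu^h=\theta_j^*\,dt+h(\theta_j-\theta_j^*)\delta_{jh}.
\end{equation}
By Lebesgue's differentiation theorem, the step functions with values $b_j$ and $\Gamma_j$ tend boundedly and a.e.\ to $b$ and $\Gamma$ as $h\to0$. Also $\nu^h(I_j)=\nu(I_{j-1})$ for $j\ge1$. Hence $(B,Z^h,\nu^h)\to_p(B,Z,\nu)$. The coefficients in \eqref{eq:simple} are continuous functions of $\kappa_j$. So, by one more approximation, it is enough to attain \eqref{eq:simple} when each $\kappa_j$ takes finitely many values.

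\emph{Step} 4: Let $\zeta_j$ be the $j$th block of the triple \eqref{eq:simple}. By this we mean the increments of the two processes, and the measure, on $I_j$, shifted to $[0,h]$. Given $\kappa_j$ and $(\kappa_i,\zeta_i)_{i<j}$, the block has a law $\Pi_{\kappa_j}$ which depends only on $\kappa_j$.

For a fixed value $\kappa$, define a grid on $[0,h]$ as follows. Place $1+\lfloor nh(\theta-\theta^*)\rfloor$ equally spaced points in $[0,1/n)$, and from time $1/n$ on use \eqref{eq:rule} with the constants $(b,\Gamma)$. The interval $[0,1/n]$ contributes $o_p(1)$ to $Z^n$. By Step 2, the law $\Pi^n_\kappa$ of the resulting block therefore tends to $\Pi_\kappa$. By Skorokhod's representation there are couplings of $\Pi^n_\kappa$ and $\Pi_\kappa$ under which the distance tends to zero in probability.

Suppose for the moment that a sequence of independent uniform variables, independent of $B$, is available at time $0$. For $j=0,1,\dots$ do the following, with a new uniform variable for each draw.
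\begin{itemize}
\item Draw $\bar\kappa_j$ from the conditional law of $\kappa_j$ given $(\kappa_i,\zeta_i)_{i<j}$, evaluated at $(\bar\kappa_i,\bar\zeta_i)_{i<j}$.
\item Use the grid belonging to $\bar\kappa_j$ on $I_j$. This produces the $j$th block $\zeta^n_j$ of $(B,Z^n,\nu^n)$.
\item Draw $\bar\zeta_j$ from the conditional law, given $\zeta_j^n$, in the coupling of $\Pi^n_{\bar\kappa_j}$ and $\Pi_{\bar\kappa_j}$.
\end{itemize}
By induction, $(\bar\kappa_j,\bar\zeta_j)_{j\ge0}$ has the same law as $(\kappa_j,\zeta_j)_{j\ge0}$ for every $n$. Since $\bar\kappa_j$ has finitely many values, the distance between $\zeta_j^n$ and $\bar\zeta_j$ tends to zero in probability. Concatenation of blocks is continuous, so $(B,Z^n,\nu^n)$ converges to the triple \eqref{eq:simple}.

It remains to remove the extra randomness. Generate the uniform variables from $B(1/n)$, and apply the construction to $B(1/n+\cdot)-B(1/n)$. Then shift the grid by $1/n$ and add the point $0$. This gives $(\F_t)$-stopping times and does not change the limit.
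\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ratio}]
Let $d\ge2$. If $(h,\theta,m,A)\in\C$, then testing with $q=x'Xx$ shows that $(0,0,0,A)\in\C$. Suppose $A\ne0$, and let $r$ be the ratio of its largest and smallest eigenvalues. Lemma~\ref{lem:cone}(ii) and the Cauchy--Schwarz inequality give
\[
(r^{1/2}+r^{-1/2}+d-2)^2\le\tr A\,\tr A^{-1}\le(d+4)^2 .
\]
Hence $r\le17+12\sqrt2$, and the bound follows from \eqref{eq:equiv}. The first inequality is an equality for $\Gamma=\diag(r,\sqrt r,\dots,\sqrt r,1)$. Thus $(0,\Gamma)\in\mathcal O$ whenever $1\le r<17+12\sqrt2$, and Theorem~\ref{thm:quadric} shows sharpness.
\end{proof}

\section{Approximation of stochastic integrals}\label{sec:approx}

We turn to integrals $\int f(Y)'\,dY$. The following condition holds, in particular, for the SDEs in Theorem 3.3 of Lindberg and Rootz\'en (2013), started at a fixed point.

\begin{condition}\label{cond:Y}
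The process $Y=Y(0)+\int a\,dt+\int G\,dB$ takes values in $\R^e$. Here $G$ is continuous and adapted, and $a$ is progressive with $\int_0^T|a|^2\,dt<\infty$ a.s. The function $f:\R^e\to\R^e$ is continuously differentiable.
\end{condition}

Let $\partial f$ be the matrix with $(i,j)$ entry $\partial f_j/\partial y_i$, and put
\[
J=\partial f(Y),\qquad\Delta=G'JG,\qquad U^n=\sqrt n\int_0^\cdot\{f(Y)-f(Y\circ\eta_n)\}'\,dY .
\]
For an admissible triple, regard $Y$, $a$ and $G$ as functionals of its Brownian motion, and define
\begin{equation}\label{eq:U}
U=\sum_{r,k=1}^d\int_0^\cdot\Delta_{rk}\,dZ_{rk}+\int_0^\cdot b'G'Ja\,dt .
\end{equation}
If $\mu=0$, this is $\int b'G'J\,dY+\sum_{r,k}\int(\Gamma^{1/2}\Delta)_{rk}\,dW_{rk}$. The limit found by Lindberg and Rootz\'en is the case $b=0$, $\Gamma=I/(2\theta)$.

\begin{theorem}\label{thm:sde}
Assume Condition \ref{cond:Y}.

\textup{(i)} If $(B,Z^n,\nu^n)\Rightarrow(B,Z,\nu)$, then $(B,Z^n,\nu^n,U^n)\Rightarrow(B,Z,\nu,U)$. This holds jointly for any finite number of pairs $(Y,f)$.

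\textup{(ii)} Suppose that a.s.\ $\Delta(t)\ne0$ for all $t\in[0,T]$. Then, for any grids, tightness of $U^n$ implies tightness of $Z^n$. Consequently the limit laws of $(B,U^n,\nu^n)$, over all sequences of grids, are exactly the laws of $(B,U,\nu)$ given by \eqref{eq:U} for admissible triples.
\end{theorem}

Neither $G$ nor $\Delta$ has to be invertible. For the joint limits of several errors it is enough that one of them satisfies the hypothesis of (ii).

\begin{proof}
\emph{Step} 1: Put $F^n=\sqrt n\{f(Y)-f(Y\circ\eta_n)\}$ and $E^n=F^n-((J'G)\circ\eta_n)H^n$. For $t\ge\tau_k$ let $J_k(t)$ be the average of $\partial f$ over the segment from $Y(\tau_k)$ to $Y(t)$. On $[\tau_k,\tau_{k+1})$,
\begin{equation}\label{eq:E}
E^n=(J_k-J(\tau_k))'G(\tau_k)H^n+\sqrt n\,J_k'\int_{\tau_k}^\cdot(G-G(\tau_k))\,dB+\sqrt n\,J_k'\int_{\tau_k}^\cdot a\,ds .
\end{equation}
Define
\[
\omega_k(t)=\sup_{\tau_k\le s\le t}\{|G(s)-G(\tau_k)|+|J_k(s)-J(\tau_k)|\}+\Bigl(\int_{\tau_k}^t|a|^2\,ds\Bigr)^{1/2}.
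\]
By uniform continuity, for each $\varepsilon\in(0,1)$ there is a random variable $\ell_\varepsilon>0$, not depending on the grid, such that $\omega_k(t)<\varepsilon$ when $t-\tau_k<\ell_\varepsilon$.

Let $\zeta\le T$ be a stopping time up to which $|Y|$, $|G|$ and $\int|a|^2ds$ are bounded by a constant $K$. Put
\[
\sigma_k=\tau_{k+1}\wedge(\zeta\vee\tau_k)\wedge\inf\{t\ge\tau_k:\omega_k(t)\ge\varepsilon\},
\]
\[
\mathcal I=\bigcup_k[\tau_k,\sigma_k),\qquad v_n=n\,\E\sum_k(\sigma_k-\tau_k)^2\le nT^2 .
\]
Then, with $C$ not depending on $n$, $\varepsilon$ or $\zeta$,
\begin{equation}\label{eq:est}
\E\int_{\mathcal I}|H^n|^2\,ds\le Cv_n,\qquad\E\int_{\mathcal I}|E^n|^2\,ds\le C\varepsilon^2v_n .
\end{equation}
Indeed, \eqref{eq:bdg} gives the first bound and handles the first term of \eqref{eq:E}. For the second term, the supremum of the stochastic integral over $[\tau_k,\sigma_k]$ has fourth moment at most $C\varepsilon^4\E(\sigma_k-\tau_k)^2$, and we apply the Cauchy--Schwarz inequality. The square of the third term is at most $Cn\varepsilon^2(\sigma_k-\tau_k)$ on $[\tau_k,\sigma_k)$.

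Suppose now that
\begin{equation}\label{eq:weak}
|\tau^n|\to_p0\quad\text{and}\quad V^n(T)=O_p(1).
\end{equation}
Let $\zeta$ be the first time that $|Y|$, $|G|$, $\int|a|^2ds$ or $V^n$ reaches $K$, or $T$ if there is none. Then $v_n\le K$, and $\mathcal I=[0,T)$ on $\{\zeta=T,\ |\tau^n|<\ell_\varepsilon\}$. Let $n\to\infty$, $\varepsilon\to0$ and $K\to\infty$, in this order. From \eqref{eq:est} we get
\begin{equation}\label{eq:lin}
\tr A^n(T)=O_p(1),\qquad\int_0^T|E^n|^2\,ds\to_p0 .
\end{equation}

\emph{Step} 2: In part (i), \eqref{eq:weak} holds by Lemma~\ref{lem:tight}. By \eqref{eq:lin} and the continuity of $J'G$, uniformly on $[0,T]$,
\[
U^n=\sum_{r,k}\int_0^\cdot\Delta_{rk}\,dZ^n_{rk}+\int_0^\cdot g'\,dm^n+o_p(1),\qquad g=G'Ja .
\]
The convergence of $(Z^n,\nu^n)$ is stable, so it holds jointly with $\Delta$ and $g$. Thus (M2) gives joint convergence of the first term and of $m^n$. For the second term, replace $g$ by the step function $g_l$ of its averages over $2^l$ equal intervals. The integral is then a continuous function of $(g_l,m^n)$. The error made is at most $\|g-g_l\|_{L^2}(\tr A^n(T))^{1/2}$, and similarly in the limit. Letting $l\to\infty$ proves (i). The argument applies to several pairs $(Y,f)$ at once.

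\emph{Step} 3: For (ii), let $U^n$ be tight. Write $U^n=M^n+\int(F^n)'a\,ds$, where $\langle M^n\rangle=\int|G'F^n|^2ds$ and
\begin{equation}\label{eq:GF}
G'F^n=(\Delta\circ\eta_n)'H^n+(G-G\circ\eta_n)'((J'G)\circ\eta_n)H^n+G'E^n .
\end{equation}
This time let $\zeta$ be the first time that $|Y|$, $|G|$, $\int|a|^2ds$, $1/|\Delta|$ or $|U^n|$ reaches $K$, or $T$ if there is none. Then $\sup_n\P(\zeta<T)\to0$ as $K\to\infty$. For given $K$, by \eqref{eq:bdg}, \eqref{eq:est} and \eqref{eq:GF}, we can fix $\varepsilon$ so small that
\[
\E\int_{\mathcal I}|G'F^n|^2\,ds\ge cv_n,\qquad\E\int_{\mathcal I}|F^n|^2\,ds\le Cv_n
\]
with $c>0$. It\^o's formula for $(U^n)^2$ now gives
\begin{equation}\label{eq:boot}
cv_n\le\E\langle M^n\rangle(\zeta)\le K^2+2K^{3/2}\Bigl(\E\int_0^\zeta|F^n|^2\,ds\Bigr)^{1/2}.
\end{equation}
All this remains true if $\zeta$ is replaced by a smaller stopping time.

We use \eqref{eq:boot} twice. First, $|F^n|\le C\sqrt n$ up to $\zeta$. So $v_n=O(\sqrt n)$, and $\max_k(\sigma_k-\tau_k)\to_p0$. On $\{\zeta=T\}$ this maximum is at least $|\tau^n|\wedge\ell_\varepsilon$. Hence $|\tau^n|\to_p0$.

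Second, stop $\zeta$ also at the first $t$ such that $\omega_k(t)\ge\varepsilon$ and $\tau_k\le t\le\tau_{k+1}$ for some $k$. This changes $\zeta$ with probability tending to zero, and it makes $\mathcal I=[0,\zeta)$ and $v_n=\E V^n(\zeta)$. Then \eqref{eq:boot} gives $cv_n\le K^2+C\sqrt{v_n}$, so $v_n$ is bounded. Thus \eqref{eq:weak} holds, and with it \eqref{eq:lin}.

It follows that $\int_0^T|F^n|^2ds=O_p(1)$. By the Cauchy--Schwarz inequality $\int(F^n)'a\,ds$ is tight. Hence so are $M^n$ and $\langle M^n\rangle$. By \eqref{eq:lin} and \eqref{eq:GF}, $\int|(\Delta\circ\eta_n)'H^n|^2ds$ is tight. Since $\inf_t|\Delta(t)|>0$, Lemma~\ref{lem:tight} with $D^n=(\Delta/|\Delta|)\circ\eta_n$ shows that $Z^n$ is tight. The last assertion follows by passing to a subsequence and applying (i) and Theorem~\ref{thm:main}.
\end{proof}

Some condition on $\Delta$ is needed in (ii), as a constant $f$ shows. The general theorem of Lindberg and Rootz\'en allows $G$ to be merely measurable, and one may ask if the classification extends that far. It does not.

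\begin{example}
Let $d=2$ and $T=1$. Let $O\subset[0,1]$ be open and dense, with measure less than $1$. Put $g=3$ on $O$ and $g=1$ elsewhere, and let
\[
Y=\Bigl(\int g\,dB_1,\ B_2\Bigr),\qquad U^n_i=\sqrt n\int(Y_i-Y_i\circ\eta_n)\,dY_i .
\]
Start from the points $k/n$ and, for $j=1,\dots,l$, open a gap of length $(1+o(1))(nl)^{-1/2}$ inside $O\cap((j-1)/l,j/l)$. This is possible if $l=l_n\to\infty$ slowly enough.

The mean of $\langle U_1^n\rangle(t)$ is $\frac n2\sum_k(\int_{\tau_k\wedge t}^{\tau_{k+1}\wedge t}g^2ds)^2$. Its variance is at most $Cn^2\sum_k(\tau_{k+1}-\tau_k)^4$, which tends to zero. The same holds for $U^n_2$ with $g$ replaced by $1$. Hence
\[
\langle U^n_1\rangle(t)\to_p\tfrac12\int_0^tg^4\,ds+\tfrac{81}2t,\qquad\langle U_2^n\rangle(t)\to_pt,
\]
and the errors are tight. Formula \eqref{eq:U} would give $U_1=\int g^2\,dZ_{11}$ and $U_2=Z_{22}$. Then $d\langle Z_{11}\rangle=41\,d\langle Z_{22}\rangle$ outside $O$, which contradicts Corollary~\ref{cor:ratio}.
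\end{example}

\section{Designing the error of a single integral}\label{sec:design}

Assume the hypotheses of Theorem~\ref{thm:sde}(ii). Every limit then splits into a bias $\int b'G'J\,dY$ and a local martingale $\tilde U$ which is orthogonal to $B$. The absolutely continuous part of $\langle\tilde U\rangle$ has density $\tr(\Delta\Delta'\Gamma)$. We find the range of this density for given intensity and bias.

For $\Delta\neq0$, let $\gamma>0$ be the unique number such that
\[
S_\Delta=(I+4\gamma^{-2}\Delta\Delta')^{1/2}\quad\text{has trace }d+4 .
\]
Equivalently, $X=\gamma(S_\Delta-I)/4$ solves the matrix equation $2(\tr X)X+4X^2=\Delta\Delta'$ of Gobet and Landon (2014), and $\gamma=\tr X$.

\begin{proposition}\label{prop:single}
Fix $\Delta\ne0$, $\theta>0$ and $b\in\R^d$. As $\Gamma$ ranges over the matrices satisfying \eqref{eq:ac}, $\tr(\Delta\Delta'\Gamma)$ takes exactly the values
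\[
v\ge\gamma^2\bigl\{1/\theta+\tfrac12b'(I+S_\Delta)b\bigr\}.
\]
The least value is attained by a $\Gamma$ which depends continuously on $(\Delta,\theta,b)$ and has $\theta^*=\theta$.
\end{proposition}

\begin{proof}
With $\varphi$ as in the proof of Lemma~\ref{lem:cone},
\[
\tr(\Delta\Delta'\Gamma)=\tfrac14\gamma^2\{\varphi(S_\Delta)+2b'(I+S_\Delta)b\},
\]
and $\varphi(S_\Delta)\ge\Psi(b,\Gamma)\ge4/\theta$. This gives the bound.

For equality put $S=S_\Delta$. Since $S\ge I$, there is a unique $\lambda>0$ for which the right-hand side of \eqref{eq:psi2} equals $4/\theta$. Let $\Gamma>0$ be the solution of \eqref{eq:lyap}. Then $S$ satisfies the Lagrange condition for this $\Gamma$, so $\varphi(S)=\Psi(b,\Gamma)=4/\theta$. Larger values are obtained by adding positive multiples of $I$ to $\Gamma$, which is allowed because $(0,0,0,I)\in\C$.
\end{proof}

\emph{Least variance}: By the proposition and the Cauchy--Schwarz inequality, every limit satisfies
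\[
\nu[0,T]\,\langle\tilde U\rangle(T)\ge\Bigl(\int_0^T\gamma\,dt\Bigr)^2\quad\text{a.s.}
\]
Theorem~\ref{thm:quadric} attains equality with $b=0$ and $\theta$ proportional to $\gamma$. The constant is that of Gobet and Landon. Here it applies to all grids, and to the part of the error which remains after the bias has been removed.

\emph{Constant risk}: Lindberg and Rootz\'en call a grid a ``no bad days'' strategy if $U$ is a Brownian motion. For unit variance their grids need $\theta=|\Delta|^2/2$. By the proposition, the least intensity over all grids is $\gamma^2$. Since $|\Delta|^2=2\gamma^2+4\tr X^2$, the ratio of the two intensities lies between $1/3$ and $d/(d+2)$.

\section{Application to hedging}\label{sec:hedge}

Several options are often rehedged at the same times. We ask whether all of them can have ``no bad days''. Changing the intensity alone rescales all the errors by a common factor, so here the whole set of attainable covariances is needed.

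Let the interest rate be zero, and let the stocks follow $dY_i=\mu_iY_i\,dt+\sigma_iY_i\,dB_i$ with $\sigma_i>0$, for $i=1,\dots,d$. Let $c_i(t,y)$ be the Black--Scholes price of a call on stock $i$ with maturity later than $T$. Let $U^n_i$ be the normalized error of its delta hedge on the common grid. With time as an extra coordinate of $Y$, Theorem~\ref{thm:sde} applies. The matrix $\Delta$ of the $i$th option has a single nonzero entry, in position $(i,i)$, namely
\[
g_i(t)=\sigma_i^2Y_i(t)^2\,\partial_y^2c_i(t,Y_i(t))>0 .
\]
Put
\[
\psi=\frac{(d+4)^2}{\sum_ig_i^2}-\sum_ig_i^{-2},
\]
and let $\rho\le T$ be an $(\F_t)$-stopping time.

Suppose that the errors and $\nu^n$ converge jointly with $B$, and that $\langle U_i\rangle(t)=t$ on $[0,\rho]$ for every $i$. Then $Q=\Gamma+bb'$ has diagonal entries $g_i^{-2}$ a.e.\ on $[0,\rho]$. The cone $\C$ is convex and is invariant under $m\mapsto-m$, as one sees by replacing $q(x)$ with $q(-x)$. Hence $(1,\theta,0,Q)\in\C$. Since $(Q^{-1})_{ii}\ge1/Q_{ii}$, we have $\Psi(0,Q)\le\psi$. So, whatever the grids are,
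\[
\psi>0\quad\text{and}\quad\theta\ge4/\psi\qquad\text{a.e.\ on }[0,\rho].
\]

Conversely, suppose that $\psi>0$ on $[0,\rho]$. Apply Theorem~\ref{thm:quadric} with $b=0$ and $\Gamma=\diag(g_i^{-2})$, stopped at $\rho$. The rule is to rehedge as soon as
\[
n\sum_{i=1}^d\Bigl(\frac{(d+4)g_i^2}{\sum_jg_j^2}-1\Bigr)(B_i(t)-B_i(\tau_k))^2=\psi,
\]
with $g_i$ and $\psi$ evaluated at $\tau_k\wedge\rho$. Up to time $\rho$ the errors then converge to independent standard Brownian motions, and the intensity has the least possible value $4/\psi$.

For two options, let $r\ge1$ be the ratio of the larger $g_i$ to the smaller. If $r<\sqrt5$, the rehedging boundary is an ellipse. If $\sqrt5<r<3+2\sqrt2$, it is a hyperbola, so that a move in the stock with the smaller $g_i$ postpones the next trade. By Theorem~\ref{thm:quadric}(ii), the increments of any equally cheap grid with the same limit $Z$ must concentrate on this hyperbola. Over a period in which $r\ge3+2\sqrt2$, no common grid of finite intensity gives the two options the same constant risk.

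\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Axler, S., Gorkin, P. and Voss, K. (2004). The Dirichlet problem on quadratic surfaces. \emph{Math. Comp.} \textbf{73} 637--651.

Ba\~nuelos, R. and Wang, G. (1995). Sharp inequalities for martingales with applications to the Beurling--Ahlfors and Riesz transforms. \emph{Duke Math. J.} \textbf{80} 575--600.

Burkholder, D. L. (1977). Exit times of Brownian motion, harmonic majorization, and Hardy spaces. \emph{Adv. Math.} \textbf{26} 182--205.

Cai, J., Fukasawa, M., Rosenbaum, M. and Tankov, P. (2016). Optimal discretization of hedging strategies with directional views. \emph{SIAM J. Financial Math.} \textbf{7} 34--69.

Cai, J., Rosenbaum, M. and Tankov, P. (2017). Asymptotic lower bounds for optimal tracking: A linear programming approach. \emph{Ann. Appl. Probab.} \textbf{27}. arXiv:1510.04295.

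Fukasawa, M. (2011). Discretization error of stochastic integrals. \emph{Ann. Appl. Probab.} \textbf{21} 1436--1465.

Fukasawa, M. and Ob\l\'oj, J. (2020). Efficient discretisation of stochastic differential equations. \emph{Stochastics} \textbf{92}. arXiv:1506.05680.

Gobet, E. and Landon, N. (2014). Almost sure optimal hedging strategy. \emph{Ann. Appl. Probab.} \textbf{24} 1652--1690.

Gobet, E., Landon, N. and Stazhynski, U. (2018). Central limit theorem for discretization errors based on stopping time sampling. Preprint.

Gobet, E. and Stazhynski, U. (2018). Optimal discretization of stochastic integrals driven by general Brownian semimartingale. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{54} 1556--1582.

Jacod, J. (1997). On continuous conditional Gaussian martingales and stable convergence in law. In \emph{S\'eminaire de Probabilit\'es XXXI. Lecture Notes in Math.} \textbf{1655} 232--246. Springer, Berlin.

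Jacod, J. and Shiryaev, A. N. (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, Berlin.

Kramer-Bang, D., Panzo, H. and \v Sebek, S. (2026). Improved bounds on the inradius and inverse inradius process of the convex hull of planar Brownian motion. arXiv:2607.26944.

Kratz, C. A. and Langford, J. J. (2026). Exit times for Brownian motion and location detection. arXiv:2609.00209.

Kushner, H. J. (2001). \emph{Heavy Traffic Analysis of Controlled Queueing and Communication Networks}. Springer, New York.

Lindberg, C. and Rootz\'en, H. (2013). Error distributions for random grid approximations of multidimensional stochastic integrals. \emph{Ann. Appl. Probab.} \textbf{23} 834--857.

Mykland, P. A. and Zhang, L. (2006). ANOVA for diffusions and It\^o processes. \emph{Ann. Statist.} \textbf{34} 1931--1963.

Pichorides, S. K. (1972). On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov. \emph{Studia Math.} \textbf{44} 165--179.

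Rootz\'en, H. (1980). Limit distributions for the error in approximations of stochastic integrals. \emph{Ann. Probab.} \textbf{8} 241--251.

\endgroup
\end{document}
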